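\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{lemma}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{A short proof of almost global dispersive decay for the Benjamin-Ono equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ifrim and Tataru proved that Benjamin-Ono solutions with localized data of size
$\epsilon$ decay like linear waves up to time $e^{c/\epsilon}$. We give a short
proof of this theorem. It shows that on this time scale the solution is pointwise
dominated by the convolution of the modulus of the data with the modulus of the
linear kernel. The uniform decay and the better decay in the elliptic region both
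follow at once. The ingredients are G\'erard's explicit formula, which we derive
from scratch, and one elementary oscillatory integral bound.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This article is concerned with real valued solutions on $\R\times\R$ of the
Benjamin-Ono equation
\begin{equation}\label{bo}
(\partial_t+H\partial_x^2)\phi=\frac12\partial_x(\phi^2),\qquad \phi(0)=\phi_0 .
\end{equation}
The Hilbert transform $H$ has symbol $-i\operatorname{sgn}\xi$, so linear waves
move to the right as $t$ increases. The equation goes back to the work of
Benjamin \cite{benjamin} and Ono \cite{ono} on internal waves, and it has a Lax
pair, found by Nakamura \cite{nakamura} and Bock-Kruskal \cite{bk}. It is
invariant under translations, and under the scaling and the reflection
\begin{equation}\label{sym}
\phi(t,x)\to\lambda\phi(\lambda^2t,\lambda x),\qquad \phi(t,x)\to\phi(-t,-x).
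\end{equation}

The Cauchy problem is well understood. We recall the following result of I\'orio
\cite{iorio} and Ionescu-Kenig \cite{ik}; see \cite{mp,it,klv} for later proofs.

\begin{theorem}\label{t:wp}
For real data in $H^\infty=\bigcap_k H^k$, the equation \eqref{bo} has a unique
solution $\phi\in C(\R;H^\infty)$. For each $t$, the map $\phi_0\mapsto\phi(t)$
extends to a continuous map on real valued $L^2$ functions.
\end{theorem}

This is the only result on \eqref{bo} that we use without proof. Its role is to
define the solutions, and no estimate is taken from it.

Our goal is a simple proof of the main theorem of Ifrim and Tataru
\cite[Theorem 3]{it}. We obtain it in a slightly sharper form. Here
$x_-=\max\{-x,0\}$.

\begin{theorem}\label{t:main}
There are universal constants $c,\epsilon_0>0$ with the following property. If
\begin{equation}\label{data}
\|\phi_0\|_{L^2}+\|x\phi_0\|_{L^2}\le\epsilon\le\epsilon_0,
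\end{equation}
then for $0<t\le e^{c/\epsilon}$ and almost every $x$ the solution to \eqref{bo}
satisfies
\begin{equation}\label{point}
|\phi(t,x)|+|H\phi(t,x)|\lesssim\epsilon t^{-\frac12}
\left(\la x_-t^{-\frac12}\ra^{-1}+\la x_-\ra^{-\frac12}\right).
\end{equation}
In particular, for $1\le t\le e^{c/\epsilon}$ we have
\begin{equation}\label{point-it}
|\phi(t,x)|+|H\phi(t,x)|\lesssim\epsilon t^{-\frac12}\la x_-t^{-\frac12}\ra^{-\frac12}.
\end{equation}
For negative times the same bounds hold with $(t,x)$ replaced by $(-t,-x)$ on
the right.
\end{theorem}

In the arXiv version of \cite{it}, the bound \eqref{point-it} is printed with no
lower limit on $t$. The uniform bound $\epsilon t^{-1/2}$ does hold down to
$t=0$, but the weight in \eqref{point-it} has to be read for $t\gtrsim1$. Indeed,
Proposition~\ref{p:short} shows that \eqref{point-it} is false as $t\to0$, and
that \eqref{point} is its sharp replacement there.

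The proof in \cite{it} starts from a conservation law for a nonlinear correction
of $(x-2tH\partial_x)\phi$. The uniform decay is then obtained by a bootstrap
argument, which involves a logarithmic bound for $\partial^{-1}\phi$ and a dyadic
analysis of a cubic commutator. The region $x<-\sqrt t$ needs a separate elliptic
estimate, based on kernel bounds for double commutators. We are not aware of
another proof in the literature.

We replace all of these steps by one pointwise comparison with the linear flow.
The positive frequency part of the linear flow has the kernel
\[
A_t(x)=t^{-\frac12}A(xt^{-\frac12}),\qquad
A(x)=\frac1{2\pi}\int_0^\infty e^{ix\xi-i\xi^2}\,d\xi ,
\]
and we measure the data using the norms
\[
N_t(g)=\sup_{x\in\R}\int|g(y)|\log\Big(2+\frac{\sqrt t}{|x-y|}\Big)\,dy .
\]

\begin{theorem}\label{t:compare}
There is a universal constant $\kappa>0$ with the following property. If
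$\phi_0\in L^2$ and $t>0$ satisfy $N_t(\phi_0)\le\kappa$, then
$u=\frac12(\phi+iH\phi)$ satisfies
\begin{equation}\label{compare}
|u(t)-A_t*\phi_0|\lesssim N_t(\phi_0)\,\big(|A_t|*|\phi_0|\big)\qquad\text{a.e.}
\end{equation}
\end{theorem}

Theorem~\ref{t:main} follows in a few lines, and the time scale $e^{c/\epsilon}$
comes from the logarithm in $N_t$. For the uniform $t^{-1/2}$ decay it is enough
that the data have size $\epsilon$ in $L^1\cap L^2$.

To prove Theorem~\ref{t:compare} we may take $(t,x)=(1,0)$, by symmetry. We will
see that $u(1,0)$ is exactly the value at $(1,0)$ of the positive frequency
\emph{linear} wave with data $\phi_0(1+f)$, where $f$ solves a linear first order
equation in $x$. Integrating that equation once shows that $f$ is uniformly small.

This representation is a form of G\'erard's explicit formula \cite{gerard}. We
prove it in full in Section~\ref{s:formula}. The proof follows G\'erard's idea of
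commuting the position operator with the Lax flow, and uses the version of the
Lax pair due to Killip-Laurens-Vi\c san \cite{klv}. We arrange it so that no
resolvents or weighted spaces are needed. The formula has recently led to a proof
of soliton resolution by Gassot-G\'erard-Miller \cite{ggm}; see also \cite{pt,fr},
and \cite{ggm2,ggm3} for pointwise asymptotics. These results describe a fixed
solution as $t\to\infty$, whereas Theorem~\ref{t:main} is uniform over the class
\eqref{data}.

The idea of deducing dispersive decay from an explicit formula also has
precedents. For the continuum Calogero-Moser models this was done by
Hogan-Kowalski \cite{hk} and by Killip-Laurens-Murphy-Vi\c san \cite{klmv}, using
an $L^1\to L^\infty$ resolvent bound from \cite{klv2}. Our bound for $f$ is the
counterpart of the Born series in \cite{klmv}, which is the closest earlier
argument. As pointed out there, the corresponding global result is false for
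\eqref{bo}. In the proof, the difference is that the positive frequency part of
$\phi_0(1+f)$ need not be integrable. The new ingredient here is
Lemma~\ref{l:osc}, which shows that this costs only a logarithm.

The proof occupies Sections~\ref{s:linear}--\ref{s:decay}. The last section, which
is not needed for it, gives examples at the two ends of the time interval.

\section{Definitions and notations}

\subsubsection*{Constants} The implicit constants in $\lesssim$ and $O(\cdot)$ are
universal unless stated otherwise, and $\la x\ra=(1+x^2)^{1/2}$.

\subsubsection*{The Fourier transform} We set
$\hat f(\xi)=\frac1{2\pi}\int e^{-ix\xi}f(x)\,dx$. Thus
\[
f(x)=\int e^{ix\xi}\hat f(\xi)\,d\xi,\qquad \widehat{fg}=\hat f*\hat g,\qquad
\|f\|_{L^2}^2=2\pi\|\hat f\|_{L^2}^2 .
\]
We write $D=-i\partial_x$, and $P_+=\frac12(1+iH)$ for the projection to positive
frequencies. The images of $L^2$ and $H^k$ under $P_+$ are denoted by $L^2_+$ and
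$H^k_+$. Throughout, $u=P_+\phi$. Since $\phi$ is real, we have
$\phi=u+\bar u$ and $H\phi=2\operatorname{Im}u$.

\subsubsection*{Smooth functions} A function of $(t,x)$ is called \emph{smooth}
if it belongs to $C^1(\R;H^k)$ for all $k$. Solutions to \eqref{bo} with
$H^\infty$ data are smooth.

\section{The linear flow}\label{s:linear}

One integration by parts gives $|\int_r^\infty e^{\pm is^2}ds|\le 1/r$ for $r>0$.
Completing the square, we obtain the Fresnel bound
\begin{equation}\label{fresnel}
\Big|\int_I e^{i(\alpha s^2+\lambda s)}\,ds\Big|\lesssim|\alpha|^{-\frac12}
\end{equation}
for all intervals $I$ and all real $\lambda$ and $\alpha\ne0$. In the same way,
\begin{equation}\label{kernel}
A(x)=\frac{e^{ix^2/4}}{2\pi}\int_{-x/2}^\infty e^{-is^2}\,ds,\qquad
|A(x)|\lesssim\la x_-\ra^{-1}.
\end{equation}
For $g\in L^1$, Fubini's theorem on $0<\xi<R$, followed by \eqref{fresnel} and
dominated convergence as $R\to\infty$, yields
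\begin{equation}\label{lin-value}
\int_0^\infty e^{-i\xi^2}\hat g(\xi)\,d\xi=\int A(-y)g(y)\,dy .
\end{equation}

The next lemma is the only further estimate we need.

\begin{lemma}\label{l:osc}
For $g\in L^1\cap L^2$ and all real $a<b$ we have
\begin{equation}\label{osc}
\Big|\int_a^b e^{ix^2/4}P_+g(x)\,dx\Big|\lesssim N_1(g).
\end{equation}
\end{lemma}

\begin{proof}
Since $\|g\|_{L^1}\lesssim N_1(g)$, we may replace $P_+$ by $H$. By the
antisymmetry of $H$,
\[
\int_a^b e^{ix^2/4}Hg(x)\,dx=\frac1\pi\int g(y)e^{iy^2/4}K(y)\,dy,\qquad
K(y)=\mathrm{p.v.}\!\int_{a-y}^{b-y}e^{i(s^2+2ys)/4}\,\frac{ds}s .
\]
For $y\neq a,b$ let $d=\min\{1,|y-a|,|y-b|\}$. It suffices to show that
$|K(y)|\lesssim1+\log(1/d)$.

The region $|s|>1$ contributes $O(1)$, by \eqref{fresnel} and an integration by
parts. The region $d\le|s|\le1$ contributes at most $2\log(1/d)$. Finally, the
interval $(-d,d)$ is either disjoint from $(a-y,b-y)$ or contained in it. In the
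second case it contributes
\[
2i\int_0^d e^{is^2/4}\,\frac{\sin(ys/2)}s\,ds
=2i\int_0^{yd/2}\frac{\sin s}s\,ds+O(1)=O(1).\qedhere
\]
\end{proof}

\section{The representation formula}\label{s:formula}

In this section $\phi$ is a smooth solution to \eqref{bo}, of any size. We prove
the following version of G\'erard's formula.

\begin{proposition}\label{p:formula}
There exists $f\in H^\infty_+$ so that, with $g=\phi_0(1+f)$, we have
\begin{align}
u(1,0)&=\int_0^\infty e^{-i\xi^2}\hat g(\xi)\,d\xi,\label{value}\\
(x+2D)f&=P_+g-u(1,0).\label{ode}
\end{align}
\end{proposition}

These are identities, so the constants in this section may depend on $\phi$.

\subsection{The Lax pair}
On $H^\infty_+$ we define the time dependent operators
\[
Tv=P_+(\phi v),\qquad Bv=uDv+DP_+(\bar uv),\qquad L=2D-T,\qquad M=D^2-B .
\]
In Fourier variables $\xi,\eta>0$, the operators $T$ and $B$ have the kernels
\begin{equation}\label{kernels}
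T(\xi,\eta)=\hat\phi(\xi-\eta),\qquad
B(\xi,\eta)=\min\{\xi,\eta\}\,\hat\phi(\xi-\eta).
\end{equation}
In particular $M$ is symmetric. Hence every smooth $L^2_+$ valued function $r$
obeys the energy inequality
\begin{equation}\label{energy}
\big|\|r(t_1)\|_{L^2}-\|r(t_0)\|_{L^2}\big|
\le\int_{t_0}^{t_1}\|(i\partial_t-M)r\|_{L^2}\,dt,\qquad t_0<t_1 .
\end{equation}

\begin{lemma}\label{l:lax}
The linear equation
\begin{equation}\label{lin}
i\partial_tv=Mv
\end{equation}
has the following properties:

a) It has a smooth solution for any $H^\infty_+$ data, prescribed at any time.

b) The function $u$ is a solution.

c) If $v$ is a smooth solution, then so is $Lv$.
\end{lemma}

\begin{proof}
a) This is the usual energy method. Let $v_n$ solve the linear ODE obtained by
replacing $M$ with $\Pi_nM\Pi_n$, where $\Pi_n=1_{[0,n]}(D)$. By the Leibniz rule,
$[D^k,M]$ maps $H^k_+$ to $L^2$. Since $M$ is symmetric, Gronwall's inequality
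bounds $v_n$ in each $H^k$, uniformly in $n$ and locally uniformly in time.
Therefore $(i\partial_t-M)v_n\to0$ in $L^2$. By \eqref{energy} and interpolation,
$v_n$ converges in each $H^k$ to a solution.

b) We have $Bu=\frac12DP_+(u^2+2|u|^2)=\frac12DP_+(\phi^2)$. So \eqref{lin} for $u$
is the positive frequency part of \eqref{bo}.

c) We must check that $i\partial_tL=[M,L]$, that is,
\begin{equation}\label{lax}
-i\partial_tT=-[D^2,T]+2[D,B]+[B,T].
\end{equation}
We compare kernels, writing $\mu=\xi-\eta$ and
$2\min\{\xi,\eta\}=\xi+\eta-|\mu|$. The first two terms on the right add up to
$-\mu|\mu|\hat\phi(\mu)$. The kernel of the third is
\[
\int_0^\infty\big(\min\{\xi,\zeta\}-\min\{\zeta,\eta\}\big)
\hat\phi(\xi-\zeta)\hat\phi(\zeta-\eta)\,d\zeta .
\]
The bracket vanishes for $\zeta<0$, so we may integrate over $\R$. The bracket
equals $\frac12\mu-\frac12(|\xi-\zeta|-|\zeta-\eta|)$, and the second term drops
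out because it is odd under $\zeta\to\xi+\eta-\zeta$. Thus \eqref{lax} reads
\[
-i\partial_t\hat\phi(\mu)=-\mu|\mu|\hat\phi(\mu)+\tfrac12\mu\,(\hat\phi*\hat\phi)(\mu),
\]
which is the Fourier transform of \eqref{bo}.
\end{proof}

\subsection{Proof of Proposition~\ref{p:formula}}
Let $v$ be the smooth solution to \eqref{lin} with
\begin{equation}\label{final}
\hat v(1,\xi)=i\int_\xi^\infty\hat u(1,\eta)\,d\eta,\qquad\xi>0 .
\end{equation}
This function is bounded and rapidly decreasing, so $v(1)\in H^\infty_+$. We set
$f=v(0)$, and claim that $\hat f\in H^1(0,\infty)$, with
\begin{equation}\label{claim}
i\hat f'+2\xi\hat f=\hat g\quad\text{for }\xi>0,\qquad \hat f(0+)=iu(1,0).
\end{equation}
The proposition follows from this claim. Indeed, multiplying the equation by
$e^{-i\xi^2}$ and integrating by parts over $(0,\infty)$ gives \eqref{value}.
Doing the same with $e^{ix\xi}$ gives \eqref{ode}. The integrals converge
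absolutely since $f,g\in H^\infty$.

\medskip

\emph{The equation in \eqref{claim}.} Let $h=u-(1-t)Lv$. Then $h(0)=P_+g-2Df$, so
we must show that $i\partial_\xi\hat v=\hat h$ at $t=0$. By \eqref{final} this
relation holds at $t=1$, and we propagate it using difference quotients. For
$\delta>0$ we define on $L^2_+$ the operators
\[
\widehat{S_\delta v}(\xi)=\hat v(\xi+\delta)\quad(\xi>0),\qquad
X_\delta=i\delta^{-1}(S_\delta-1).
\]
Clearly $[S_\delta,D^2]=S_\delta(2\delta D-\delta^2)$. Also
$[S_\delta,B]=S_\delta T\min\{\delta,D\}$, by \eqref{kernels} and the identity
\[
\min\{\xi+\delta,\eta\}-1_{\eta>\delta}\min\{\xi,\eta-\delta\}=\min\{\delta,\eta\}.
\]
Hence, by dominated convergence, as $\delta\to0$ we have
\[
(i\partial_t-M)X_\delta v=[X_\delta,M]v
=iS_\delta\big(2D-\delta-T\min\{1,D/\delta\}\big)v\ \longrightarrow\ iLv
\]
in $L^1(0,1;L^2)$. On the other hand, Lemma~\ref{l:lax} gives
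$(i\partial_t-M)h=iLv$. Since $X_\delta v(1)\to h(1)$ in $L^2$, the energy
inequality \eqref{energy} for $r=X_\delta v-h$ shows that $X_\delta f\to h(0)$ in
$L^2$. Thus $\hat f\in H^1(0,\infty)$ and $i\hat f'=\widehat{h(0)}$, as needed.

\medskip

\emph{The boundary value in \eqref{claim}.} By \eqref{lin}, \eqref{kernels} and
the Cauchy-Schwarz inequality,
\[
|e^{i\xi^2}\hat v(1,\xi)-\hat f(\xi)|\le\int_0^1|\widehat{Bv}(t,\xi)|\,dt
\le\xi\int_0^1\|\hat\phi(t)\|_{L^2}\|\hat v(t)\|_{L^2}\,dt
\]
for almost every $\xi>0$. The left side is continuous in $\xi$. Letting
$\xi\to0$ and using \eqref{final}, we obtain
$\hat f(0+)=\hat v(1,0+)=iu(1,0)$. \qed

\section{The pointwise decay bound}\label{s:decay}

\begin{proof}[Proof of Theorem~\ref{t:compare}]
The hypothesis implies that $\phi_0\in L^1$. Assume first that also
$\phi_0\in H^\infty$. Given $(t,x)$, the function
$\tilde\phi(s,y)=\sqrt t\,\phi(ts,x+\sqrt t\,y)$ solves \eqref{bo}, and
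$N_1(\tilde\phi(0))=N_t(\phi_0)$. The bound \eqref{compare} for $\phi$ at $(t,x)$
is equivalent to the same bound for $\tilde\phi$ at $(1,0)$. So we may take
$(t,x)=(1,0)$.

Let $f$ and $g$ be as in Proposition~\ref{p:formula}. By \eqref{value} and
\eqref{lin-value},
\begin{equation}\label{rep}
u(1,0)=\int A(-y)\phi_0(y)(1+f(y))\,dy .
\end{equation}
It therefore suffices to show that $\|f\|_{L^\infty}\lesssim N_1(\phi_0)$. We
rewrite \eqref{ode} as
\[
\partial_x\big(e^{ix^2/4}f\big)=\frac i2e^{ix^2/4}\big(P_+g-u(1,0)\big),
\]
and note that $|u(1,0)|\lesssim\|g\|_{L^1}\lesssim N_1(g)$ by \eqref{rep}. We
integrate over $[a,b]$, using Lemma~\ref{l:osc} for the first term and
\eqref{fresnel} for the second. Since $f(a)\to0$ as $a\to-\infty$, this gives
\[
\|f\|_{L^\infty}\lesssim N_1(g)\le N_1(\phi_0)\big(1+\|f\|_{L^\infty}\big).
\]
The left side is finite, so for small $\kappa$ we conclude that
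$\|f\|_{L^\infty}\lesssim N_1(\phi_0)$. This proves \eqref{compare} at every $x$
for $H^\infty$ data.

In general, we convolve $\phi_0$ with a nonnegative smooth approximate identity.
This does not increase the translation invariant norm $N_t$, and produces
$H^\infty$ data converging to $\phi_0$ in $L^1\cap L^2$. The two convolutions in
\eqref{compare} converge uniformly because $A_t$ is bounded. By
Theorem~\ref{t:wp} the functions $u(t)$ converge in $L^2$, and hence almost
everywhere along a subsequence. So \eqref{compare} passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By \eqref{data} and the Cauchy-Schwarz inequality,
\begin{equation}\label{tail}
\int_{|y|\ge R}|\phi_0|\,dy\lesssim\epsilon\la R\ra^{-\frac12},\qquad R\ge0 .
\end{equation}
We have $\log(2+\sqrt t/|y|)\le\log(2+\sqrt t)+\log_+(1/|y|)$, and the last term
is in $L^2$. Thus for $0<t\le e^{c/\epsilon}$,
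\[
N_t(\phi_0)\lesssim\|\phi_0\|_{L^1}\log(2+\sqrt t)+\|\phi_0\|_{L^2}
\lesssim c+\epsilon_0 .
\]
If $c$ and $\epsilon_0$ are small, then Theorem~\ref{t:compare} applies. Together
with \eqref{kernel} it yields
\[
|\phi(t,x)|+|H\phi(t,x)|\lesssim
t^{-\frac12}\int\la(x-y)_-t^{-\frac12}\ra^{-1}|\phi_0(y)|\,dy .
\]
For $x\ge0$ this gives \eqref{point} directly. For $x<0$ we split the integral at
$y=x/2$. If $y>x/2$ then $(x-y)_-\ge|x|/2$, which gives the first term in
\eqref{point}. The region $y\le x/2$ gives the second term, by \eqref{tail}.

If $t\ge1$, then both weights in \eqref{point} are at most
$\la x_-t^{-1/2}\ra^{-1/2}$, and \eqref{point-it} follows. Negative times are
covered by the reflection in \eqref{sym}.
\end{proof}

\section{The range of times}

We first justify the restriction to $t\gtrsim 1$ in \eqref{point-it}. For $t\le1$
and $x=-R\le-1$, the right side of \eqref{point} is comparable to
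$\epsilon t^{-1/2}R^{-1/2}$, while that of \eqref{point-it} is comparable to
$\epsilon t^{-1/4}R^{-1/2}$.

\begin{proposition}\label{p:short}
For all sufficiently small $\epsilon,t>0$ and all $R\ge1$, there is
$\phi_0\in C_0^\infty$ satisfying \eqref{data} so that
$\phi(t,-R)\gtrsim\epsilon t^{-1/2}R^{-1/2}$.
\end{proposition}

\begin{proof}
Fix a nonzero $\chi\in C_0^\infty(1,2)$ with $0\le\chi\le1/4$, and define
\[
\phi_0(-R-z)=\epsilon R^{-\frac32}\chi(z/R)\cos\theta(z),\qquad
\theta(z)=\frac{z^2}{4t}-\frac\pi4 .
\]
Then \eqref{data} holds, and $N_t(\phi_0)\lesssim\epsilon$. By \eqref{kernel} we
have $A_t(z)=(4\pi t)^{-1/2}(e^{i\theta(z)}+O(\sqrt t))$ for $z\ge1$. Since
\eqref{compare} holds everywhere for these data, we obtain
\[
\phi(t,-R)=\epsilon R^{-\frac32}(\pi t)^{-\frac12}
\int\chi(z/R)\big(\cos^2\theta(z)+O(\sqrt t+\epsilon)\big)\,dz .
\]
An integration by parts replaces $\cos^2\theta$ by $\frac12$, with an error $O(t)$
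in the integral. So the integral is comparable to $R$.
\end{proof}

At the other end, the time scale $e^{c/\epsilon}$ is optimal up to the value of
$c$, as anticipated in \cite{it}. The obstruction is the known fact that $L$ can
have negative spectrum for arbitrarily small data, see \cite{ps,klmv}. A test
function makes this quantitative.

\begin{proposition}\label{p:long}
Let $\phi_0\in C_0^\infty(-1,1)$ be nonnegative, with
$m=\int\phi_0\,dx\in(0,1]$. Then $\|\phi(t)\|_{L^\infty}\ge e^{-32\pi/m}$ for
all $t$.
\end{proposition}

\begin{proof}
Let $n=32\pi/m$, and let $v$ solve \eqref{lin} with
$\hat v(0,\xi)=\xi^{-1}1_{[e^{-n},1]}(\xi)$. At $t=0$ we have
$\operatorname{Re}v\ge n/2$ on $[-1,1]$, and therefore
\[
\|v\|_{L^2}^2\le2\pi e^n,\qquad \la Lv,v\ra\le4\pi n-\tfrac14mn^2=-4\pi n .
\]
Both quantities are conserved, since $v$ and $Lv$ solve \eqref{lin} and $M$ is
symmetric. As $D\ge0$ on $L^2_+$, at time $t$ we have
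$\la Lv,v\ra\ge-\|\phi(t)\|_{L^\infty}\|v\|_{L^2}^2$. Hence
$\|\phi(t)\|_{L^\infty}\ge2ne^{-n}\ge e^{-n}$.
\end{proof}

If $\phi_0$ is $\epsilon$ times a fixed bump function, then $m$ is comparable to
$\epsilon$. So \eqref{point-it} cannot hold uniformly in $\epsilon$ up to time
$e^{C/\epsilon}$ when $C$ is large.

\end{document}
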